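# Dielectric instability of multiband conductors: exact bounds and dispersion of the soft longitudinal mode

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the random phase approximation (RPA) for two narrow bands at ${\bf q}\to0$, the dielectric instability of a conductor softens a transverse and a longitudinal mode together. We show that the two frequency scales are tied together for any interaction and band structure, whether or not the modes are sharp. In a clean conductor their ratio lies between $\sqrt\eta$ and 1, where $\eta$ is the Drude fraction of the optical sum rule. Both constants are optimal. The underlying inequality extends to finite wave vector, temperature and disorder.

We then follow the soft mode to wave vectors at which it meets the intraband continuum. This is done in the generalized RPA, with exchange, for any number of bands and any regular Fermi surface of a centrosymmetric crystal. The mode either ends at a wave vector proportional to the transverse frequency, or stays undamped and becomes acoustic at the instability. An explicit criterion decides between these cases. Without inversion symmetry, a static instability generically intervenes before the softening is complete.

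## 1. Introduction

Županović, Bjeliš and Barišić [1] studied the hybridization of intraband plasmons with interband dipolar oscillations in a two-band tight-binding conductor. Their longitudinal modes are the zeros of

$$\epsilon(\omega)=1-\frac{D}{\omega^2}+\frac{S}{\omega_T^2-\omega^2}. \tag{1}$$

Here $\sqrt D$ is the intraband plasma frequency, $\omega_T$ is the transverse dipolar frequency, and $S$ is its oscillator strength. As $\omega_T\to0$, the lower zero behaves as

$$\Omega_-^2\simeq\frac{D}{D+S}\,\omega_T^2 . \tag{2}$$

This simultaneous softening is the central result of Ref. [1].

The same algebra governs plasmons coupled to polar phonons [2]. Ng and Varma [3] obtained eq. (2) for a doped ferroelectric, with $\omega_T$ replaced by $\omega_T(q)$, assuming $\omega\gg v_Fq$. Later treatments at finite $q$ use a single plasmon pole [4] or a parabolic band in the RPA [5]. A first-principles theory has recently been given for ${\bf q}\to0$, with dispersion and Landau damping left open [6].

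Two questions remain. First, the instability is itself an effect beyond the bare RPA. The Hartree kernel without its macroscopic part is a sum of nonnegative terms over reciprocal lattice vectors ${\bf G}\ne0$, so it cannot pull a mode below the interband gap. The softening must come from exchange or correlations, and one has to know whether eq. (2) survives them. Second, eq. (2) requires $v_Fq\ll\Omega_-$, a range which shrinks to nothing at the instability.

We treat the first question in Sect. 2, without approximation. In Sect. 3 we derive the equations for the collective modes when $q$ and $\omega_T$ vanish together, and in Sect. 4 we extract the dispersion and the threshold of damping. Sect. 5 deals with crystals lacking inversion symmetry, and Sect. 6 contains the conclusions. The model of Ref. [1] is worked out in the Appendix. We set $\hbar=1$ and neglect retardation.

## 2. Exact bounds on the longitudinal response

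Let $A$ be an operator of wave vector ${\bf q}$ which is even under time reversal, for example the dipole density. Let $p=\sqrt{4\pi}\rho_{\bf q}/q$, where $\rho_{\bf q}$ is the charge density. Denote by $\bar\chi$ the responses irreducible with respect to the macroscopic (${\bf G}=0$) Coulomb line. They contain all local-field, exchange and correlation effects. The exact Dyson equations are [7]

$$\epsilon=1+\bar\chi_{pp},\qquad \chi_L=\chi_T-\frac{\bar\chi_{Ap}\,\bar\chi_{pA}}{\epsilon},\qquad \chi_T\equiv\bar\chi_{AA}. \tag{3}$$

Thus $\chi_L$ is the full response of $A$. The function $\chi_T$ is its response without the macroscopic field, which at ${\bf q}\to0$ is the transverse response.

We assume time-reversal invariance, finite f-sums, and stability of the system without the macroscopic field, with $\chi_0=\chi_T(i0)<\infty$. The Lehmann representation of $\bar\chi$ is then a Stieltjes integral in $\omega^2$ with a nonnegative matrix weight. Equivalently, there are an operator $K\ge0$ and vectors $a,f$, representing $A$ and $p$, such that the elements of $\bar\chi$ are matrix elements of $(K-\omega^2)^{-1}$. At $\omega=i\xi$, eq. (3) becomes

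$$\chi_T=\langle a,(K+\xi^2)^{-1}a\rangle,\qquad \chi_L=\langle a,(K+ff^\dagger+\xi^2)^{-1}a\rangle. \tag{4}$$

Let $f_\Lambda$ be the projection of $f$ on the spectral subspace $K\le\Lambda^2$. Its squared norm is the partial sum rule

$$W(\Lambda)=\|f_\Lambda\|^2=8\int_0^\Lambda{\rm Re}\,\sigma(\omega)\,d\omega ,$$

where $\sigma$ is the conductivity along ${\bf q}$.

*For any $0\le\Lambda<\Lambda'\le\infty$ with $\eta=W(\Lambda)/W(\Lambda')>0$, and any $\xi>0$,*

$$\chi_T\!\left(\frac{i\xi}{\sqrt\eta}\right)-\frac{4\Lambda}{\xi}\chi_0-\frac{\|a\|^2}{\Lambda'^2}\ \le\ \chi_L(i\xi)\ \le\ \chi_T(i\xi). \tag{5}$$

The upper bound follows from $ff^\dagger\ge0$. For the lower bound we construct a fluctuation which carries no charge. Let $x$ be the projection of $(K+\xi^2/\eta)^{-1}a$ on $K\le\Lambda'^2$, and put $I=\langle a,x\rangle$. Then

$$I=\|K^{1/2}x\|^2+\frac{\xi^2}{\eta}\|x\|^2,\qquad \chi_T\!\left(\frac{i\xi}{\sqrt\eta}\right)-\frac{\|a\|^2}{\Lambda'^2}\le I\le\chi_0 . \tag{6}$$

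We cancel the charge of $x$ by a backflow of low-frequency states,

$$y=x-d,\qquad d=f_\Lambda\,\frac{\langle f_{\Lambda'},x\rangle}{W(\Lambda)} .$$

This gives $\langle f,y\rangle=\langle f_{\Lambda'},y\rangle=0$ and $\|d\|\le\|x\|/\sqrt\eta\le\sqrt I/\xi$.

The component of $f_\Lambda$ orthogonal to $f_{\Lambda'}$ has squared norm $(1-\eta)W(\Lambda)$. Hence the distance from $y$ to the line through $f_\Lambda$ is at least $\sqrt\eta\|y\|$. Since $d$ lies on that line, $\|x\|\ge\sqrt\eta\|y\|$. Using also $\|K^{1/2}d\|\le\Lambda\|d\|$, we find

$$\langle y,(K+ff^\dagger+\xi^2)y\rangle\le\left(\|K^{1/2}x\|+\Lambda\|d\|\right)^2+\frac{\xi^2}{\eta}\|x\|^2\le I\left(1+\frac\Lambda\xi\right)^2,$$

$$|\langle a,y\rangle|\ge I-\sqrt{\chi_0}\,\|K^{1/2}d\|\ge I-\frac\Lambda\xi\sqrt{\chi_0I}.$$

The Schwarz inequality $|\langle a,y\rangle|^2\le\chi_L\langle y,(K+ff^\dagger+\xi^2)y\rangle$ now yields

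$$\sqrt{\chi_L}\ \ge\ \frac{\xi\sqrt I-\Lambda\sqrt{\chi_0}}{\xi+\Lambda}\ \ge\ \sqrt I-\frac{2\Lambda}{\xi}\sqrt{\chi_0}.$$

Therefore $I-\chi_L\le4\Lambda\chi_0/\xi$, which together with eq. (6) proves eq. (5).

Consider first a clean conductor at ${\bf q}\to0$, with Drude weight $W(0)=D>0$ and total weight $W(\infty)=\omega_p^2$. The choice $\Lambda=0$, $\Lambda'=\infty$ removes both error terms:

$$\chi_T(i\xi/\sqrt\eta)\le\chi_L(i\xi)\le\chi_T(i\xi),\qquad\eta=D/\omega_p^2. \tag{7}$$

The two responses have the same static limit $\chi_0$. Define $\xi_L$ and $\xi_T$ as the points at which they fall to $\chi_0/2$. For a sharp mode this is its frequency, and for a relaxational mode it is the relaxation rate. Eq. (7) gives

$$\sqrt{D/\omega_p^2}\ \le\ \xi_L/\xi_T\ \le\ 1 . \tag{8}$$

As long as the Drude fraction stays bounded away from zero, the two scales vanish together and with the same critical exponent. No quasiparticle or isolated pole has been assumed.

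Both constants in eq. (8) are optimal. The upper one is reached when $\bar\chi_{Ap}=0$. For the lower one, a single oscillator in a background $\epsilon_b$ has

$$\chi_L^{-1}\propto\omega_T^2+\xi^2+S/\epsilon_b(i\xi). \tag{9}$$

With $\epsilon_b=1+D/\xi^2$, which is the model (1), one gets $\xi_L^2/\xi_T^2\to D/(D+S)=\eta$ as $\omega_T\to0$. The result of Ref. [1] is thus the extreme case of a general law.

With disorder, finite temperature or finite $q$, one chooses $\Lambda$ to cover the broadened Drude peak or the intraband continuum. Eq. (5) is then informative for $\xi\gg\Lambda$. Some such restriction is necessary, since an ohmic background $\epsilon_b\simeq4\pi\sigma_0/\xi$ in eq. (9) gives $\xi_L\simeq4\pi\sigma_0\omega_T^2/S\ll\omega_T$. The upper cutoff may be lowered to any $\Lambda'^2\gg\|a\|^2/\chi_0$, so that hard transitions drop out of $\eta$ as $\chi_0$ diverges.

Positivity of spectral weights is also the basis of known bounds on moments of the loss function [8]. Eq. (5) differs from these in comparing two responses at every frequency.

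## 3. Collective modes near the instability

We turn to the regime $\omega_T\sim v_Fq$, which eq. (5) does not resolve.

### The model

Consider any finite number of spin-degenerate tight-binding bands in three dimensions at $T=0$. The Bloch Hamiltonian is smooth and invariant under time reversal and inversion. At each point of the Fermi surface a single band crosses the Fermi level $\mu$, with nonzero velocity. We fix the direction $\hat{\bf q}$, and write $v({\bf k})=\hat{\bf q}\cdot\nabla E$ and $v_m=\max v$ on the Fermi surface. We suppose that $v$ vanishes only on a set of zero area.

The interaction acts through finitely many bilinears of finite range. We call them density channels if they are even under time reversal, and current channels if they are odd. The static kernel is

$$V=U+4\pi\varrho\varrho^\dagger/q^2$$

in the density channels, and $U'$ in the current channels. The vector $\varrho({\bf q})$ expresses the charge in terms of the channels. The functions $U$, $U'$ and $\varrho$ are smooth in ${\bf q}$ and respect the symmetries. This includes the model of Ref. [1], as well as the generalized RPA with an exchange ladder of finite range [9].

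An electron-hole pair of momentum ${\bf q}$ has energy $\Delta>0$ and vectors of matrix elements $g$, $g'$ in the two kinds of channel. On pair amplitudes $X$ we use the measure $dm=4\,d^3k/[(2\pi)^3\Delta]$, summed over pairs of bands, and define

$$\Gamma X=\int dm\,\Delta\,gX,\qquad\Theta X=\int dm\,g'X .$$

Time reversal pairs the resonant and antiresonant terms of the bubble, so that

$$\Pi=\begin{pmatrix}\Gamma\\ \omega\Theta\end{pmatrix}(\Delta^2-\omega^2)^{-1}\begin{pmatrix}\Gamma^\dagger&\omega\Theta^\dagger\end{pmatrix}+\begin{pmatrix}0&0\\0&\Theta\Theta^\dagger\end{pmatrix}.$$

Summing the last term first replaces $U'$ by $N=U'(1+\Theta\Theta^\dagger U')^{-1}$. The response in the density channels is then

$$\chi=\Gamma\,(K+ff^\dagger-\omega^2M)^{-1}\Gamma^\dagger, \tag{10}$$

$$K=\Delta^2+\Gamma^\dagger U\Gamma,\qquad f=\sqrt{4\pi}\,\Gamma^\dagger\varrho/q,\qquad M=1-\Theta^\dagger N\Theta=(1+\Theta^\dagger U'\Theta)^{-1}.$$

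The collective modes are the frequencies outside the continua at which the operator in eq. (10) is singular.

We assume that the state is stable: $K+ff^\dagger\ge0$, and $1+\Theta^\dagger U'\Theta$ is bounded below by a positive constant. Indices 0 and 1 will label intraband and interband pairs. The instability is approached by smoothly varying a parameter, so that an $n$-fold eigenvalue $r$ of the interband block $H=\Delta^2+\Gamma_1^\dagger U\Gamma_1$ at ${\bf q}=0$ tends to zero. Its eigenvectors are odd under inversion, as dipolar modes are. The rest of the spectrum of $H$ stays above a positive constant.

### Small wave vectors

We choose channels of definite inversion parity, labelled $\pm$. Quantities which connect opposite parities are odd in ${\bf q}$.

*Interband pairs.* The interband bubbles are smooth in ${\bf q}$ and analytic in small $\omega^2$. Indeed, their denominators do not vanish, and each term contains at most one Fermi step, which a shift of ${\bf k}$ makes independent of ${\bf q}$. Let $P$ project on the $n$ soft states of $H$. Contour integration of the dressed bubbles around $\omega^2=0$ shows that $\Gamma_1P\Gamma_1^\dagger$, $\Gamma_1HP\Gamma_1^\dagger$ and $\Theta_1P\Gamma_1^\dagger$ are smooth as well.

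The map $\Gamma_1$ is injective on the soft states, since otherwise $\Delta^2$ would have an eigenvalue in its gap. We can therefore take as a soft basis the orthonormalized vectors $P\Gamma_1^\dagger j$, with $j$ running over $n$ fixed vectors of odd parity. In this basis the restrictions $w$, $w'$ and $H_s$ of $\Gamma_1$, $\Theta_1$ and $H$ are smooth, and inversion gives

$$H_s=r+q^2C+O(q^4),\qquad w_+=O(q).$$

Interband matrix elements of the charge vanish at ${\bf q}=0$. Hence the interband part of $f$ is bounded, and its soft component has a limit $Z$. We denote the remaining, hard, interband states by the index $h$.

*Intraband pairs.* These fill a thin shell at the Fermi surface, on which $\Delta/q\to v$. The identity

$$\frac{n({\bf k})-n({\bf k+q})}{\Delta}=\int_0^1dt\;\delta\big(E({\bf k})+t\Delta-\mu\big)$$

for the occupation numbers shows that $dm$ converges weakly to the Fermi surface integral

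$$\langle\cdots\rangle=\frac{4}{(2\pi)^3}\int_{v>0}\frac{d^2k}{|\nabla E|}\cdots .$$

We choose phases so that the intraband element of the charge is positive, with limit $e$. The diagonal element of an odd density channel is even in ${\bf k}$ by time reversal and odd in ${\bf k}$ by inversion. It therefore vanishes, and $g_-=O(q)$. The vector

$$\gamma=\left(\Delta g_+/q,\ \ \Delta g_-/q^2,\ \ g'\right)$$

thus has a smooth limit $\gamma({\bf k})$. For an intraband amplitude $X_0$ we put $\nu=(\nu_+,\nu_-,\nu')=\int dm\,\gamma X_0$. Then

$$\Gamma_0X_0=(q\nu_+,\,q^2\nu_-),\qquad\Theta_0X_0=\nu'. \tag{11}$$

Finally, define the limits at ${\bf q}\to0$, $r\to0$,

$$F=\lim\,(U-U\Gamma_hH_h^{-1}\Gamma_h^\dagger U)_{++},\qquad B_+=\lim\,(Uw)_+/q,\qquad B_-=\lim\,(Uw)_- .$$

### The limiting problem

For a function $\psi$ on the Fermi surface and a soft amplitude $u\in\mathbb C^n$, put $\nu=\langle\gamma\psi\rangle$ and

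$$\mathcal A=\langle v^2|\psi|^2\rangle+\nu_+^\dagger F\nu_++2\,{\rm Re}\,(\nu_+^\dagger B_++\nu_-^\dagger B_-)u+u^\dagger Cu, \tag{12}$$

$$\mathcal M=\langle|\psi|^2\rangle+|u|^2-(\nu'+w'u)^\dagger N(\nu'+w'u), \tag{13}$$

$$\ell=\sqrt{4\pi}\,e\langle v\psi\rangle+Z^\dagger u. \tag{14}$$

The form $\mathcal M$ is positive definite, because it is the limit of the uniformly positive form of $M$.

*Let $\delta\to0$, with $r/\delta^2\to r_*$ and $q/\delta\to q_*$ not both zero, and put $\omega^2=\delta^2\zeta$. Outside the segment $0\le\zeta\le q_*^2v_m^2$, the collective modes converge, with multiplicity, to the eigenvalues of the quadratic form*

$$r_*|u|^2+q_*^2\mathcal A-\zeta\mathcal M\quad\text{restricted to}\quad\ell=0. \tag{15}$$

*For non-real $\zeta$, $\delta^2\chi\to w\,\mathcal G(\zeta)\,w^\dagger$, where $\mathcal G$ is the response of $u$ in the problem (15).*

To prove this, write eq. (10) with a source $\delta^2j$ as

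$$(K-\delta^2\zeta M)X+\delta^2\varphi f=\delta^2\Gamma^\dagger j,\qquad\langle f,X\rangle=\delta^2\varphi,$$

with $X=(X_0,u,X_h)$. The hard block is invertible, and $K$ does not couple it to $u$. Hence

$$X_h=-H_h^{-1}\Gamma_h^\dagger U\Gamma_0X_0+O(\delta^2).$$

Here and below the remainders are linear in $\nu,u,\varphi,j$ and analytic in $\zeta$. By eq. (11), $X_h=O(\delta)$. Inserting $X_h$ into the other equations, and dividing the intraband and soft ones by $\delta^2$, we obtain

$$(\Delta^2/\delta^2-\zeta)X_0=-\gamma^\dagger y,$$

$$y=\Big(q_*^2(F\nu_++B_+u)+\sqrt{4\pi}\,\varrho_+\varphi,\ \ q_*^2B_-u,\ \ \zeta N(\nu'+w'u)\Big)+o(1),$$

$$(r_*+q_*^2C-\zeta)u+q_*^2(B_+^\dagger\nu_++B_-^\dagger\nu_-)+\zeta w'^\dagger N(\nu'+w'u)+Z\varphi=w^\dagger j+o(1),$$

$$\sqrt{4\pi}\,\varrho_+^\dagger\nu_++Z^\dagger u=o(1).$$

The first equation gives $\nu=-G_\delta y$, where

$$G_\delta=\int dm\,\frac{\gamma\gamma^\dagger}{\Delta^2/\delta^2-\zeta}\ \longrightarrow\ \left\langle\frac{\gamma\gamma^\dagger}{q_*^2v^2-\zeta}\right\rangle ,$$

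locally uniformly outside the segment. We now have a closed finite linear system for $(\nu,u,\varphi)$, with convergent analytic coefficients. Since $\varrho_+^\dagger\gamma_+\to ev$, its limit is the system obtained by the same elimination from eq. (15), with $\varphi$ as the Lagrange multiplier.

The problem (15) is self-adjoint with respect to $\mathcal M$, and $\ell$ is not identically zero. The limiting determinant is therefore nonzero for non-real $\zeta$. The solutions converge there, and $\Gamma X=wu+O(\delta)$ gives the statement about $\chi$. By Hurwitz's theorem the zeros of the determinants converge too. All eliminations were analytic and invertible, so the orders of these zeros are the multiplicities of the modes. This completes the proof.

Eq. (15) is a Landau–Silin kinetic equation [10] coupled to the dipolar mode. The Coulomb interaction survives only as the neutrality condition $\ell=0$, as it does in the theory of sound in metals [11]. Here that structure follows from the multiband equations, for any ratio of $q$ to $\sqrt r$.

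## 4. Dispersion and damping of the soft longitudinal mode

We take $n=1$, as in Ref. [1]. Eq. (15) is homogeneous in $(r,q^2,\omega^2)$, so we return to unscaled variables. All statements in this section refer to the limit just established.

Let $\hat u$ and $\hat\ell$ be the vectors which represent the linear functionals $u$ and $\ell$ in the scalar product $\mathcal M$. Rescale $u$, and with it the coefficients in eqs. (12)–(14), so that $\hat u$ has unit norm. At $q=0$ and without the constraint, the only nonzero eigenvalue is the transverse one. The first term of eq. (15) is therefore $\omega_T^2|u|^2$.

Let $S$ and $D$ be the squared norms of the components of $\hat\ell$ parallel and orthogonal to $\hat u$. Note that $D>0$, since $\ell$ depends on $\psi$. Treating $\varphi$ as a source in the equations of Sect. 3 gives $\epsilon\simeq-D/\omega^2+S/(\omega_T^2-\omega^2)$ at $q=0$. Thus $D$ and $S$ are the fully renormalized Drude weight and soft oscillator strength. Projecting $\hat u$ on the neutral states, we find

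$$\max_{\ell=0}\frac{|u|^2}{\mathcal M}=\frac{D}{D+S}\equiv\eta . \tag{16}$$

The top of the spectrum of eq. (15) is

$$\Omega^2(q)=\sup_{\ell=0}\frac{\omega_T^2|u|^2+q^2\mathcal A}{\mathcal M}. \tag{17}$$

At $q=0$ this is eq. (2), now valid for any bandwidths and with exchange included.

The forms in eq. (15) differ from multiplication operators by terms of finite rank, so the continuum ends at $\omega=qv_m$. Stability implies $\mathcal A\ge0$ on neutral states. Otherwise eq. (15) with $r_*=0$ would have a negative eigenvalue, and by Sect. 3 so would eq. (10). Putting $c_*^2=\sup_{\ell=0}\mathcal A/\mathcal M\ge v_m^2$, we obtain from eqs. (16) and (17)

$$\max\{\eta\omega_T^2,\ c_*^2q^2\}\le\Omega^2(q)\le\eta\omega_T^2+c_*^2q^2. \tag{18}$$

As a supremum of linear functions, $\Omega^2$ is convex and nondecreasing in $q^2$. The phase velocity $\Omega/q$ is nonincreasing.

Eq. (16) also gives $\mathcal G\simeq-\eta/\omega^2$ at large $\omega$, compared with $-1/\omega^2$ without the constraint. Hence *a fraction $\eta$ of the dipolar oscillator strength lies at $\omega\le\Omega(q)$, for every $q/\omega_T$.* The longitudinal response therefore softens even where it is Landau damped.

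An undamped mode lies above the continuum exactly when $\Omega>qv_m$. Define

$$\lambda=\sup\{\mathcal A-v_m^2\mathcal M:\ \ell=0,\ u=1\}. \tag{19}$$

Neutral states with $u\neq0$ are dense among all neutral states. Eq. (17) therefore shows that *such a mode exists if and only if*

$$\omega_T^2+\lambda q^2>0. \tag{20}$$

If $\lambda$ is finite, the form $\mathcal A-v_m^2\mathcal M$ is nonpositive on neutral states with $u=0$. The mode is then unique, and it has a nonzero dipolar amplitude. The value $\lambda=+\infty$ occurs, for example, when the Fermi surface supports a neutral zero sound of its own. There are two regimes.

*(i)* For $\lambda<0$ the branch reaches the continuum and ends at

$$q_c=\omega_T/\sqrt{|\lambda|}. \tag{21}$$

*(ii)* For $\lambda>0$ it never reaches the continuum. At the instability it becomes an undamped acoustic mode, $\Omega=c_*q$ with $c_*>v_m$.

In the marginal case $\lambda=0$, the mode merges with the edge only at $\omega_T=0$. The acoustic mode of case (ii) is neutral, like the demon of Pines [12]. Unlike the demon, it is faster than every electron on the Fermi surface.

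It remains to evaluate $\lambda$. From eqs. (12) and (13),

$$\mathcal A-v_m^2\mathcal M=-\langle(v_m^2-v^2)|\psi|^2\rangle+J(\nu,u),$$

where $J$ is a known Hermitian form in finitely many variables. Let $v({\bf k}_0)=v_m$, and put

$$\tilde\gamma=\gamma-\frac{v}{v_m}\gamma({\bf k}_0),\qquad\nu_0=-\frac{Z^*\gamma({\bf k}_0)}{\sqrt{4\pi}\,e\,v_m}.$$

For neutral states with $u=1$ one has $\nu=\nu_0+\langle\tilde\gamma\psi\rangle$.

The constraint can now be dropped, because the fastest electrons absorb any charge at no cost. To see this, take $\theta=(|{\bf k-k}_0|^2+\alpha^2)^{-1}$ near ${\bf k}_0$, and zero elsewhere. On a two-dimensional surface $\langle\theta\rangle\to\infty$ as $\alpha\to0$, while $v_m^2-v^2\le{\rm const}\,|{\bf k-k}_0|^2$. The function $\psi_\alpha=\theta/\langle\theta\rangle$ therefore satisfies

$$\langle v\psi_\alpha\rangle\to v_m,\qquad\langle\tilde\gamma\psi_\alpha\rangle\to0,\qquad\langle(v_m^2-v^2)\psi_\alpha^2\rangle\le{\rm const}/\langle\theta\rangle\to0 .$$

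The same logarithm produces zero sound at arbitrarily weak repulsion [10]. Adding a multiple of $\psi_\alpha$ makes any $\psi$ neutral, and so

$$\lambda=\sup_\psi\left\{J(\nu_0+\langle\tilde\gamma\psi\rangle,1)-\langle(v_m^2-v^2)|\psi|^2\rangle\right\}\ \ge\ J(\nu_0,1), \tag{22}$$

with $\psi$ unrestricted.

If the maximum of $v$ is unique and nondegenerate, the matrix $G_m=\langle\tilde\gamma\tilde\gamma^\dagger/(v_m^2-v^2)\rangle$ is finite. At fixed $\langle\tilde\gamma\psi\rangle$, the infimum of $\langle(v_m^2-v^2)|\psi|^2\rangle$ is given by functions of the form $\tilde\gamma^\dagger y/(v_m^2-v^2)$. The threshold then follows from a finite quadratic problem,

$$\lambda=\sup_y\left\{J(\nu_0+G_my,1)-y^\dagger G_my\right\}. \tag{23}$$

## 5. Conductors without inversion symmetry

Inversion symmetry cannot simply be omitted from Sect. 3. Without it, a frozen soft mode shifts the band energy at the Fermi surface in proportion to $\beta({\bf k})=g({\bf k})^\dagger Uw$, evaluated at ${\bf q}=0$. Let $\bar\beta=\langle\beta\rangle/\langle1\rangle$. *Stability at small $q$ requires*

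$$r\ \ge\ \frac{\langle|\beta-\bar\beta|^2\rangle}{1+\|U\|\,\langle|g|^2\rangle}. \tag{24}$$

To show this, take a trial state consisting of the normalized soft interband state and an intraband amplitude with $\Delta X_0=\theta\equiv-t(\beta-\bar\beta)$. The form of $K+ff^\dagger$ depends continuously on $\Delta X_0$, so the zeros of $\Delta$ cause no difficulty. Since $\langle\theta\rangle=0$, adding to $\theta$ a constant which vanishes with $q$ makes $\langle f,X\rangle=0$ exactly. As $q\to0$ the form tends to

$$r+2\,{\rm Re}\langle\theta^*\beta\rangle+\langle|\theta|^2\rangle+\langle g\theta\rangle^\dagger U\langle g\theta\rangle\ \le\ r-\Big[2t-t^2\big(1+\|U\|\langle|g|^2\rangle\big)\Big]\langle|\beta-\bar\beta|^2\rangle .$$

The left-hand side must be nonnegative. Optimizing over $t$ gives eq. (24).

At ${\bf q}\to0$ the transverse frequency satisfies $\omega_T^2\ge r/\|M\|$. Complete softening is thus possible only if the mode shifts the whole Fermi surface rigidly. Otherwise a static deformation of the Fermi surface sets in while $\omega_T$ is still finite. The cause is the familiar difference between the static and dynamic long-wavelength limits [13]. A related coupling is induced in centrosymmetric polar metals by the spin-orbit interaction [5,14], which we have excluded.

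## 6. Conclusion

The simultaneous softening found in Ref. [1] does not depend on the RPA, on the number or width of the bands, or on the existence of sharp modes. It follows from stability and a finite Drude weight, with the optimal bounds (8). Eq. (5) shows how far it survives the broadening of the Drude peak.

At finite wave vectors the soft longitudinal mode is a neutral counterflow of free and bound charge. It either ends at $q_c\propto\omega_T$ or turns into an undamped acoustic mode, according to the sign of $\lambda$. In both cases a fixed fraction of the dipolar strength stays at low frequencies.

The two parts of the analysis differ in status. Sect. 2 is exact under its stated assumptions. Sects. 3–5 hold within the generalized RPA, which omits collisions and critical fluctuations. They also give no rate of convergence. At small but finite $\delta$, the absence of a mode beyond $q_c$ means that no soft mode has a phase velocity exceeding $v_m$ by a fixed margin.

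## Appendix

We apply Sect. 4 to the model of Ref. [1], with two pure orbital bands of arbitrary dispersion and on-site channels. The intraband vertex $g_+$ is then constant, and the intraband $g_-$ and $g'$ vanish. Neutrality fixes $\nu$ in terms of $u$, so on neutral states

$$\mathcal A=\langle v^2|\psi|^2\rangle+c^2|u|^2,\qquad\mathcal M=\langle|\psi|^2\rangle+|u|^2 .$$

The real constant $c^2$ collects the contributions of $C$, $F$ and $B_+$. One has $D=4\pi e^2\langle v^2\rangle$ and $S=|Z|^2$. Eliminating $\psi$ and $\varphi$ gives

$$\mathcal G^{-1}=\omega_T^2+c^2q^2-\omega^2-\frac{S}{4\pi e^2}\left\langle\frac{v^2}{\omega^2-q^2v^2}\right\rangle^{-1}. \tag{A.1}$$

For a parabolic band this is the small-$q$ form of the usual RPA equation for polar phonons [5].

Since $\tilde\gamma=0$, eq. (22) gives $\lambda=c^2-v_m^2$ for every Fermi surface. Thus

$$q_c=\frac{\omega_T}{\sqrt{v_m^2-c^2}}\qquad\text{for } c^2<v_m^2,$$

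and the critical mode is acoustic and undamped for $c^2>v_m^2$. Above the continuum, the average in eq. (A.1) exceeds $\langle v^2\rangle/\omega^2$. For $q>0$ and $S>0$ the mode therefore satisfies

$$\eta\,(\omega_T^2+c^2q^2)<\Omega^2<\omega_T^2+c^2q^2 . \tag{A.2}$$

The lower bound is the dispersion of Ref. [3]. Extrapolating it would place the boundary between the two regimes at $\eta c^2=v_m^2$. The true boundary, $c^2=v_m^2$, contains no factor $\eta$.

For a spherical Fermi surface, with $s=\Omega/(v_Fq)$, the dispersion is

$$\frac{\omega_T^2+c^2q^2}{v_F^2q^2}-s^2=\frac{S}{3D}\left[\frac s2\ln\frac{s+1}{s-1}-1\right]^{-1}. \tag{A.3}$$

At the instability, $c_*^2\simeq\eta c^2$ when $\eta c^2\gg v_F^2$. For $c\to v_F$ from above, the mode approaches the edge exponentially,

$$s-1\simeq2\exp\left[-2-\frac{2S}{3D\,(c^2/v_F^2-1)}\right].$$

Both regimes occur in stable models. Take non-overlapping bands on a cubic lattice of unit spacing, with $U'=0$. Let $U$ act only in the dipolar channel, with

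$$U_{11}({\bf q})\,\Pi_{11}({\bf q},0)=-1+t+\kappa\sum_i(1-\cos q_i),\qquad t,\kappa>0 .$$

Then $1+U_{11}\Pi_{11}({\bf q},0)>0$, so $K\ge0$ throughout the Brillouin zone. The instability is reached as $t\to0$, and $c^2\propto\kappa$ takes every positive value.

## References

[1] P. Županović, A. Bjeliš and S. Barišić, Z. Phys. B **101**, 397 (1996); cond-mat/9602161.

[2] B. B. Varga, Phys. Rev. **137**, A1896 (1965); A. Mooradian and G. B. Wright, Phys. Rev. Lett. **16**, 999 (1966).

[3] T. K. Ng and C. M. Varma, cond-mat/0102050.

[4] S. E. Rowley et al., arXiv:1801.08121.

[5] A. Kumar, P. Chandra and P. A. Volkov, arXiv:2110.01642.

[6] G. Marchese, C. E. Dreyer and M. Stengel, arXiv:2611.36308.

[7] V. Ambegaokar and W. Kohn, Phys. Rev. **117**, 423 (1960).

[8] Y. Onishi and L. Fu, arXiv:2406.06783.

[9] W. Hanke and L. J. Sham, Phys. Rev. B **12**, 4501 (1975).

[10] D. Pines and P. Nozières, *The Theory of Quantum Liquids*, Vol. I (Benjamin, New York, 1966).

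[11] D. Bohm and T. Staver, Phys. Rev. **84**, 836 (1951); V. M. Kontorovich, Sov. Phys. Usp. **27**, 134 (1984).

[12] D. Pines, Can. J. Phys. **34**, 1379 (1956).

[13] S. Engelsberg and J. R. Schrieffer, Phys. Rev. **131**, 993 (1963).

[14] A. Klein, V. Kozii, J. Ruhman and R. M. Fernandes, arXiv:2209.02733.
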